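\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Distinguished spaces $C_p(X)$ and $\Delta$-spaces]{A direct proof that $C_p(X)$ is distinguished if and only if $X$ is a $\Delta$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of K\c akol and Leiderman that, for a Tychonoff space $X$, the space $C_p(X)$ is distinguished exactly when $X$ is a $\Delta$-space. The proof uses only the two definitions and the complete regularity of $X$. The functional-analytic characterizations on which the original proof depends are recovered as an application.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Distinguished spaces go back to J. Dieudonn\'e and L. Schwartz \cite{DS}. Let $E$ be a locally convex space, and give its bidual $E''$ the weak$^*$ topology. Then $E$ is \emph{distinguished} if each bounded set in $E''$ lies in the closure of a bounded set in $E$.

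In what follows $X$ is a Tychonoff space, $\R^X$ has the product topology, and $C_p(X)$ is its subspace of continuous functions. Closures are taken in $\R^X$. A set of functions is bounded in $\R^X$, or in a linear subspace containing it, precisely when it is bounded at each point of $X$.

The first descriptions of distinguished spaces $C_p(X)$ were functional-analytic. They are due to J. C. Ferrando, J. K\c akol, A. Leiderman and S. A. Saxon; the equivalence of (i) and (v) below is classical and holds for all locally convex spaces.

\begin{theorem}[\cite{FK}, \cite{FKLS}]\label{old}
The following properties are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $C_p(X)$ is distinguished.
\item[{\rm (ii)}] Each bounded subset of $\R^X$ lies in the closure of a bounded subset of $C_p(X)$.
\item[{\rm (iii)}] Each point of $\R^X$ lies in the closure of a bounded subset of $C_p(X)$.
\item[{\rm (iv)}] Every seminorm on the strong dual of $C_p(X)$ is continuous.
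\item[{\rm (v)}] The strong dual of $C_p(X)$ is barrelled.
\end{enumerate}
\end{theorem}

The matching property of $X$ was introduced for sets of reals by G. M. Reed and E. K. van Douwen (see \cite{Reed}).

\begin{definition}[\cite{Knight}, \cite{KL}]
We call $X$ a $\Delta$-space if, whenever $D_0\supset D_1\supset\cdots$ are subsets of $X$ with $\bigcap_n D_n=\emptyset$, there are open sets $V_0\supset V_1\supset\cdots$ with $D_n\subset V_n$ for all $n$ and $\bigcap_n V_n=\emptyset$.
\end{definition}

K\c akol and Leiderman \cite[Theorem 2.1]{KL} proved that $C_p(X)$ is distinguished if and only if $X$ is a $\Delta$-space. Ferrando and Saxon \cite{FS} independently found an equivalent description. The proof in \cite{KL} has three stages. Theorem \ref{old} is quoted to replace (i) by (iii); condition (iii) is translated into a statement about partitions of $X$; and partitions are converted into decreasing sequences. The passage through single functions and partitions is also used in the recent paper \cite[Section 4]{LV}. Proofs of known characterizations are collected in \cite{KS}.

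In Section \ref{description} we go from one definition to the other in a single stage. The point is to take the level sets of a whole family of functions. The level sets of a bounded family decrease to the empty set, and every sequence decreasing to the empty set arises in this way from functions supported at single points. Such functions always belong to the bidual. So there is no need to determine the bidual, and Theorem \ref{old}, barrelledness and the bipolar theorem all drop out. In the converse direction, multiplication by one cut-off function replaces the partition, the majorant and the disjoint neighbourhoods used in \cite{KL}.

Two ideas are retained from \cite{KL}: the open sets come from the places where members of a bounded subset of $C_p(X)$ are large, and membership in a closure is checked by interpolation on finite sets. The elementary facts about the dual and the bidual that we verify below are known (see \cite{FKLS}, \cite{FS}). Our step-by-step comparison is with \cite{KL} only, and we claim no priority over \cite{FS} or \cite{KS} for individual steps.

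In Section \ref{applications}, which is not needed for the main proof, we deduce Theorem \ref{old}.

\section{Proof of the Description Theorem}\label{description}

We use complete regularity in the following form: if a finite set $K\subset X$ misses a closed set $F$, then some continuous $h\colon X\to[0,1]$ equals $1$ on $K$ and $0$ on $F$. In particular, for $x\in K$ there is a continuous $h_x\colon X\to[0,1]$ which equals $1$ at $x$ and $0$ on $K\setminus\{x\}$. Thus every $f\in\R^X$ agrees on $K$ with a bounded continuous function, namely $\sum_{x\in K}f(x)h_x$.

Next we recall how the bidual sits in $\R^X$. A continuous linear functional $\mu$ on $C_p(X)$ depends only on the values on some finite set $K$. Hence it is a combination $\sum_{x\in K}a_x\delta_x$ of evaluations, with unique coefficients $a_x=\mu(h_x)$. The strong topology on the dual is given by the seminorms $p_B(\mu)=\sup_{g\in B}|\mu(g)|$, where $B\subset C_p(X)$ is bounded. The bidual $M(X)$ consists of the strongly continuous linear functionals $\varphi$ on the dual. Identifying $\varphi$ with the function $x\mapsto\varphi(\delta_x)$, we have
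\[
C_p(X)\subset M(X)\subset\R^X ,
\]
and the weak$^*$ topology is the one inherited from $\R^X$. The characteristic function $\chi_x$ of a point $x$ corresponds to the functional $\mu\mapsto a_x$. It belongs to $M(X)$, since $|a_x|\le p_B(\mu)$ for $B=C(X,[0,1])$.

Finally, a \emph{point-finite open expansion} of a family $(X_n)$ is a family of open sets $U_n\supset X_n$ such that each point lies in $U_n$ for only finitely many $n$. Members of a partition are allowed to be empty.

\begin{theorem}[\cite{KL}]\label{main}
The following properties of a Tychonoff space $X$ are equivalent.
\begin{enumerate}
\item[{\rm (1)}] $C_p(X)$ is distinguished.
\item[{\rm (2)}] Every countable partition of $X$ has a point-finite open expansion.
\item[{\rm (3)}] Every countable disjoint family in $X$ has a point-finite open expansion.
\item[{\rm (4)}] $X$ is a $\Delta$-space.
\end{enumerate}
\end{theorem}

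\begin{proof}
For $A\subset\R^X$ and $n\in\omega$ put
\[
S_n(A)=\{x\in X: |f(x)|>n \text{ for some } f\in A\}.
\]
These sets decrease, and their intersection is empty exactly when $A$ is bounded. Also $S_n(\cl A)=S_n(A)$, because $|f(x)|>n$ is an open condition on $f$.

\smallskip
(1) $\Rightarrow$ (4). Let $(D_n)$ decrease to the empty set, and put
\[
A=\{(n+1)\chi_x: n\in\omega,\ x\in D_n\}\subset M(X).
\]
Then $S_n(A)=D_n$, so $A$ is bounded. By (1), $A\subset\cl B$ for some bounded $B\subset C_p(X)$. The sets $V_n=S_n(B)$ are open, decrease to the empty set, and satisfy $V_n=S_n(\cl B)\supset S_n(A)=D_n$.

\smallskip
(4) $\Rightarrow$ (1). Let $A$ be a bounded subset of $M(X)$, or even of $\R^X$. By (4), there are open sets $V_n\supset S_n(A)$ with empty intersection. Since each point lies outside some $V_n$, the set
\[
B=\{g\in C_p(X): |g|\le n+1 \text{ on } X\setminus V_n \text{ for every } n\in\omega\}
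\]
is bounded. To see that $A\subset\cl B$, fix $f\in A$ and a finite set $K\subset X$, and take a bounded continuous function $g$ equal to $f$ on $K$. The set
\[
F=\bigcup_{n\in\omega}\{x\in X\setminus V_n: |g(x)|\ge n+1\}
\]
is closed, because its terms are closed and only finitely many are nonempty. It misses $K$, because $|f|\le n$ outside $V_n$. Choose a continuous $h\colon X\to[0,1]$ equal to $1$ on $K$ and $0$ on $F$. At any $x\notin V_n$, either $|g(x)|<n+1$ or $h(x)=0$. Hence $hg\in B$, and $hg=f$ on $K$, as required.

\smallskip
The remaining conditions are reformulations of (4), which we verify as in \cite{KL}. For (4) $\Rightarrow$ (3), given disjoint sets $X_n$, apply (4) to $D_n=\bigcup_{k\ge n}X_k$; the resulting sets $V_n$ form a point-finite open expansion of $(X_n)$. The implication (3) $\Rightarrow$ (2) is trivial. For (2) $\Rightarrow$ (4), we may assume that $D_0=X$. Take a point-finite open expansion $(U_n)$ of the partition $(D_n\setminus D_{n+1})$ and put $V_n=\bigcup_{k\ge n}U_k$.
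\end{proof}

\section{Application to the earlier characterizations}\label{applications}

We now show that each condition of Theorem \ref{old} is equivalent to $X$ being a $\Delta$-space. In particular, the proof of Theorem \ref{main} stays self-contained if (v) is adopted as the definition of a distinguished space.

\begin{proof}[Proof of Theorem \ref{old}]
Condition (i) is covered by Theorem \ref{main}, whose proof also shows that every $\Delta$-space satisfies (ii). The implications (ii) $\Rightarrow$ (iii) and (iv) $\Rightarrow$ (v) are trivial.

For (ii) $\Rightarrow$ (iv), let $q$ be a seminorm on the dual. The bounded set
\[
A=\{f\in\R^X: |f(x)|\le q(\delta_x)\text{ for all }x\in X\}
\]
lies in $\cl B$ for some bounded $B\subset C_p(X)$. Then $q$ is continuous, since for $\mu=\sum a_x\delta_x$ we have
\[
q(\mu)\le\sum|a_x|\,q(\delta_x)=\sup_{f\in A}\Bigl|\sum a_xf(x)\Bigr|\le p_B(\mu).
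\]

It remains to derive the $\Delta$-property from (iii) and from (v). Let $(D_n)$ decrease to the empty set, and let $f(x)$ be the number of indices $n$ with $x\in D_n$, so that $D_n=\{x: f(x)>n\}$. It suffices to find a bounded $B\subset C_p(X)$ with $f(x)\le\sup_{g\in B}|g(x)|$ for all $x$, since then $D_n\subset S_n(B)$. Under (iii), take a bounded $B$ with $f\in\cl B$. Under (v), consider the seminorm $q(\mu)=\sup_x f(x)|a_x|$. Its unit ball is a barrel, because each functional $\mu\mapsto a_x$ is strongly continuous. Hence $q\le p_B$ for some bounded $B$, and taking $\mu=\delta_x$ gives the required inequality.
\end{proof}

\end{document}
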